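\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title[Unobstructed flux deformations]{Unobstructed flux deformations near monotone Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every monotone spin Lagrangian submanifold $L_0$ of dimension $n\ge3$ can be modified inside an arbitrarily small ball to give a one-parameter family of embedded, non-monotone Lagrangian submanifolds with non-zero flux. Each member carries a weak bounding cochain and has the same disk potential as $L_0$. If $L_0$ is a torus whose potential has a critical point, each member has non-zero Floer cohomology, with no bulk deformation. It follows that the finiteness conjecture of Abouzaid--Fukaya--Oh--Ohta--Ono fails for $\C P^n$, $n\ge 3$, and for every manifold of dimension at least six with semisimple quantum cohomology that contains such a torus. We also prove that the conjecture holds in dimension at most four.
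\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Floer cohomology under flux deformations}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. All Lagrangian submanifolds of $X$ will be closed, connected, embedded, oriented and spin. Given such a submanifold $L$, every small class $u\in H^1(L;\R)$ determines a nearby Lagrangian submanifold $L(u)$, up to Hamiltonian isotopy: it is the graph of a closed one-form of class $u$ in a Weinstein neighborhood. Call a Lagrangian submanifold \emph{Floer essential} if it has a weak bounding cochain, possibly twisted by a rank one local system, with non-zero Floer cohomology over the Novikov field.

A continuum of the $L(u)$ can be Floer essential. This happens for linear tori in a symplectic torus. It also happens in $S^2\times S^2$ if a bulk deformation is allowed to vary with $u$ \cite{FOOO2}. Abouzaid, Fukaya, Oh, Ohta and Ono proposed that semisimplicity rules this out for a fixed bulk class \cite[Conjecture 30.12]{AFOOO}.

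\medskip
\noindent\textbf{Finiteness conjecture.} \emph{If $QH_{\mathfrak b}(X;\Lambda)$ is semisimple, then $L(u)$ is Floer essential, for the bulk class $\mathfrak b$, for only finitely many small $u$.}
\medskip

They establish this when $L$ fibers over a torus of dimension $b_1(L)$ with a fiber of vanishing first Betti number, as a consequence of \cite[Theorem 30.10]{AFOOO}. In particular the conjecture is true when $L$ is a torus. They suggest that the general case is related to the Lagrangian flux conjecture.

\subsection{Adding handles to a monotone Lagrangian submanifold}

Say that $L_0\subset X$ is \emph{monotone} if $\omega$ is a positive multiple of the Maslov class $\mu$ on $H_2(X,L_0)$. Its disk potential is the function
\[
W_{L_0}(\rho)=\sum_{\mu(\beta)=2}n_\beta\,\rho(\partial\beta),\qquad \rho\in\operatorname{Hom}(H_1(L_0),\C^*),
\]
where $n_\beta$ counts holomorphic disks of class $\beta$ through a generic point of $L_0$. Except in Theorem \ref{thm:low}, the bulk class is zero.

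\begin{theorem}\label{thm:main}
Let $L_0\subset X$ be monotone and let $n\ge3$. There is a Lagrangian isotopy $L_r\subset X$, $0<r<r_0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $L_r$ agrees with $L_0$ outside a Darboux ball of radius $r$, and $H_1(L_r)=H_1(L_0)\oplus\Z^2$. For $n$ odd, $L_r$ is diffeomorphic to $L_0\,\#\,2(S^1\times S^{n-1})$.
\item The flux from $L_r$ to $L_{r'}$ is $r'^2-r^2$ times a fixed non-zero class. No $L_r$ is monotone, and no two of them are related by a symplectomorphism of $X$.
\item For every $\rho:H_1(L_r)\to\C^*$, the pair $(L_r,\rho)$ has a weak bounding cochain $b$ whose potential value is that of $(L_0,\rho|_{H_1(L_0)})$.
\item $HF(L_r,\rho,b)\neq0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item some product of $n$ classes in $H^1(L_0;\R)$ is non-zero, and $\rho|_{H_1(L_0)}$ is a critical point of $W_{L_0}$;
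\item $\chi(L_0)\ne0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Although the conjecture is true for tori, a single torus is therefore enough to make it fail for the ambient manifold.

\begin{corollary}\label{cor:main}
Suppose $n\ge3$ and $X$ contains a monotone Lagrangian torus whose potential has a critical point. Then there are a Lagrangian submanifold $L\subset X$ and a line in $H^1(L;\R)$ such that $L(u)$ is Floer essential for all small $u$ on that line. This applies to every monotone toric manifold of dimension at least six. In particular, the finiteness conjecture is false for $\C P^n$ for every $n\ge3$.
\end{corollary}

By part (ii) of the theorem, these $L(u)$ are pairwise not Hamiltonian isotopic. So the examples do not come from a failure of the Lagrangian flux conjecture.

To obtain $L_r$, we push $L_0$ through itself and resolve the two resulting double points by Polterovich surgery \cite{Pol}. That such an operation should preserve Floer cohomology is suggested by immersed Floer theory \cite{AJ}. The closest results are those of Palmer and Woodward on invariance under Maslov flows and under surgery \cite{PW1,PW2}. The proof below uses neither immersed Floer theory nor a surgery formula.

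The difficulty is that $L_r$ has classes of positive area and non-positive Maslov index, so its Floer theory could be obstructed. We show that the flux direction is a coboundary for the part of the Floer differential defined by disks inside the small ball. The divisor axiom then forces every obstruction class to have weight zero in this direction. For degree reasons, an obstruction class of weight zero is a multiple of the unit.

\subsection{Low dimensions and open families}

The bound $n\ge3$ is sharp.

\begin{theorem}\label{thm:low}
The finiteness conjecture holds when $\dim X\le4$, for every bulk class.
\end{theorem}

Thus for a monotone toric manifold with semisimple quantum cohomology, the conjecture holds if and only if $n\le2$. In the other direction, the set of Floer essential deformations can have non-empty interior.

\begin{theorem}\label{thm:open}
The monotone product $(S^2)^4$ contains a monotone Lagrangian submanifold $L$ with $b_1(L)=1$ such that $L(u)$ is Floer essential for every small $u$.
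\end{theorem}

\subsection{Structure of the paper}

Section \ref{sec:alg} lists the properties of Lagrangian Floer theory that are used, and proves an algebraic criterion for unobstructedness. Section \ref{sec:model} constructs the local model. Section \ref{sec:disks} implants it in $L_0$ and describes the holomorphic disks that matter. Section \ref{sec:local} computes the local Floer differential. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proof}, and Theorems \ref{thm:low} and \ref{thm:open} in Section \ref{sec:last}.

\section{Preliminaries in algebra}\label{sec:alg}

\subsection{The curved $A_\infty$-algebra of a Lagrangian submanifold}

We use the de Rham model constructed in \cite{Fuk}; see also \cite{FOOO1,AFOOO}. Fix $L\subset X$ and a compatible almost complex structure $J$. Let $\Omega$ be the space of complex-valued differential forms on $L$. For $k\ge0$ and $\beta\in H_2(X,L)$ there are operators $m_{k,\beta}:\Omega^{\otimes k}\to\Omega$ of degree $2-k-\mu(\beta)$ with the following properties.

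\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For every $k$ and $\beta$,
\[
\sum_{\beta'+\beta''=\beta}\ \sum_{i,j}(-1)^{|x_1|+\dots+|x_i|+i}\,m_{k-j+1,\beta'}(x_1,\dots,x_i,m_{j,\beta''}(x_{i+1},\dots,x_{i+j}),\dots,x_k)=0.
\]
Moreover $m_{1,0}=d$, $m_{2,0}(x,y)=(-1)^{|x|}x\wedge y$, and the other $m_{k,0}$ vanish.
\item\label{F2} If $m_{k,\beta}\ne0$, then $\beta$ is a sum of classes of stable $J$-holomorphic disks. Only finitely many such classes have area below a given bound.
\item\label{F3} For $(k,\beta)\ne(2,0)$, the operator $m_{k,\beta}$ vanishes whenever one input is the constant function $1$. The number $\int_L m_{k,\beta}(x_1,\dots,x_k)\wedge x_0$ is invariant up to sign under cyclic permutations of $x_0,\dots,x_k$.
\item\label{F4} (Divisor axiom.) For a closed one-form $\theta$,
\[
\sum_{i=0}^k m_{k+1,\beta}(x_1,\dots,x_i,\theta,x_{i+1},\dots,x_k)=\theta(\partial\beta)\,m_{k,\beta}(x_1,\dots,x_k).
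\]
\end{enumerate}

Below any area bound chosen in advance, the operators are defined by pull-back and push-forward along the evaluation maps of arbitrarily small perturbations of the moduli spaces. We will need two consequences of this, for classes of area at most $1$.

\begin{enumerate}[label=(F\arabic*),resume]
\item\label{F5} Suppose all stable disks of class $\beta\ne0$ have boundary in a given open set $V\subset L$. Then $m_{k,\beta}(x_1,\dots,x_k)$ has compact support in $V$, and it vanishes if some $x_i$ vanishes on $V$.
\item\label{F6} Suppose $\mu(\beta)=2$. Suppose that all stable disks of class $\beta$ with boundary marked point at a given $p\in L$ are smooth and regular, and that the evaluation map is a submersion at each of them. Then the function $m_{0,\beta}$ is equal near $p$ to their signed count.
\end{enumerate}

Let $\Lambda$ be the Novikov field over $\C$, with variable $T$. Given $\rho:H_1(L)\to\C^*$, put $m_k=\sum_\beta T^{\omega(\beta)}\rho(\partial\beta)m_{k,\beta}$. For an odd element $b$ of positive valuation, let $m^b_k$ be the operator obtained by inserting $b$ in all possible ways. The element $b$ is a \emph{weak bounding cochain} if $m^b_0$ is a scalar multiple of $1$. That scalar is its potential value, and $HF(L,\rho,b)$ is the cohomology of $m_1^b$. The existence of such a $b$ with given potential value and Floer cohomology is invariant under filtered homotopy equivalence \cite{FOOO1}. It therefore does not matter whether one works on $\Omega$ or on the canonical model on $H^*(L)$.

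\subsection{A formal version}\label{sec:formal}

For the rest of this section, suppose we are given a homomorphism $N:H_2(X,L)\to\Z$ and a real closed one-form $a$ such that
\begin{equation}\label{eq:mu}
\mu(\beta)=2N(\beta)+a(\partial\beta).
\end{equation}
We call $N(\beta)$ the \emph{order} of $\beta$. Suppose that $m_{k,\beta}=0$ in negative order, and that for each $k$ only finitely many $m_{k,\beta}$ of each order are non-zero.

Let $\cR_j$ be the $\C$-span of the symbols $e^\beta$ with $N(\beta)=j$, and give $e^\beta$ the degree $\mu(\beta)$. The operators $m_k=\sum_\beta e^\beta m_{k,\beta}$ act on $\prod_{j\ge0}\Omega\otimes\cR_j$. Write $m_k^{(j)}$ for the part of order $j$, and set
\[
\delta=m_1^{(0)}.
\]
A closed one-form $\theta$ defines a derivation of the coefficients by $\nabla_\theta e^\beta=\theta(\partial\beta)e^\beta$.

Let $b$ have total degree one and positive order. Put $F=m_0^b$, and let $x$ be even. Then \ref{F1} and \ref{F4} give
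\begin{align}
m_1^b(F)&=0,\label{eq:bianchi}\\
m_1^b(m_1^b(x))&=m_2^b(x,F)-m_2^b(F,x),\label{eq:square}\\
m_1^b(\theta+\nabla_\theta b)&=\nabla_\theta F.\label{eq:divisor}
\end{align}
By \ref{F3}, we also have $m_1^b(1)=0$ and $m_2^b(x,1)=m_2^b(1,x)=x$.

\subsection{Removing obstructions by weight}

\begin{proposition}\label{prop:alg}
Assume the following.
\begin{enumerate}[label=(\roman*)]
\item $m_0^{(0)}=0$, so that $\delta^2=0$.
\item There is a graded subspace $\cH\subset\Omega$ with $\cH^0=\C\cdot1$ and $\delta\cH=0$, such that $\cH\otimes\cR_0\to(\Omega\otimes\cR_0,\delta)$ is a quasi-isomorphism.
\item There is $x_0\in\Omega\otimes\cR_0$ of degree zero with $\delta x_0=a$, such that
\[
m_2^{(0)}(x_0,s)=(-1)^{|s|}m_2^{(0)}(s,x_0)\qquad\text{for all homogeneous }s\in\cH.
\]
\end{enumerate}
Then there is an element $b$ of degree one and positive order such that $m_0^b=W\cdot1$ with $W\in\cR_1$.
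\end{proposition}

\begin{proof}
Each $\cR_j$ is a free $\cR_0$-module, so (ii) holds with $\cR_j$ in place of $\cR_0$. Write $\nabla=\nabla_a$. We construct $b$ together with an auxiliary element $x$ of degree zero, whose part of order zero is $x_0$. They will solve the two equations
\begin{equation}\label{eq:system}
m_0^b=W\cdot1,\qquad m_1^b(x)=a+\nabla b,
\end{equation}
where $W\in\cR_1$ and $\nabla W=0$. In order zero these are solved by $b=0$, $x=x_0$ and $W=0$.

Suppose they are solved in all orders less than $j$, where $j\ge1$. Let $\Phi$ be the part of order $j$ of $m_0^b-W\cdot1$. Let $\Psi$ be the part of order $j$ of $m_1^b(x)-a-\nabla b$. These have degrees two and one. Equation \eqref{eq:bianchi} gives $\delta\Phi=0$. Applying $m_1^b$ to $m_1^b(x)-a-\nabla b$ and using \eqref{eq:square} and \eqref{eq:divisor} gives
\begin{equation}\label{eq:key}
\delta\Psi=m_2^{(0)}(x_0,\Phi)-m_2^{(0)}(\Phi,x_0)-\nabla\Phi .
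\end{equation}
Adding elements $c$ and $y$ of order $j$ to $b$ and $x$ does not affect lower orders. It changes the errors by
\begin{equation}\label{eq:change}
\Phi\mapsto\Phi+\delta c,\qquad
\Psi\mapsto\Psi+\delta y+m_2^{(0)}(x_0,c)+m_2^{(0)}(c,x_0)-\nabla c .
\end{equation}

First use (ii) to choose $c$ so that the new $\Phi$ lies in $\cH\otimes\cR_j$. By (iii), equation \eqref{eq:key} becomes $\delta\Psi=-\nabla\Phi$. So $\nabla\Phi$ is an exact element of $\cH\otimes\cR_j$, and hence zero. Every class $\beta$ occurring in $\Phi$ therefore has $a(\partial\beta)=0$ and $\mu(\beta)=2j$. Its coefficient is a form of degree $2-2j$. If $j\ge2$, this means that $\Phi=0$. If $j=1$, it means that $\Phi=W\cdot1$ for some $W\in\cR_1$ with $\nabla W=0$, and we take this as the definition of $W$. The first equation now holds in order $j$, and $\delta\Psi=0$.

Next choose $y$ so that the new $\Psi$ lies in $\cH\otimes\cR_j$. A term of $\Psi$ with $a(\partial\beta)=0$ would have a coefficient of degree $1-2j<0$, so there is no such term. Hence $\Psi=\nabla c$ for some $c\in\cH\otimes\cR_j$ of degree one. Add this $c$ to $b$. Since $\delta c=0$, the first equation still holds in order $j$. By (iii) and \eqref{eq:change}, the second now holds as well. This completes the induction.
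\end{proof}

\subsection{Convergence and non-vanishing}

The proof of part (ii) below is a version of the multiplicative argument used for monotone tori in \cite{Buh,BC}.

\begin{lemma}\label{lem:spec}
In the situation of Proposition \ref{prop:alg}, suppose that
\begin{equation}\label{eq:area}
\omega(\beta)=N(\beta)+\varepsilon\,a(\partial\beta),\qquad 0<\varepsilon<\tfrac1{n+1}.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item For every $\rho$, the substitution $e^\beta\mapsto T^{\omega(\beta)}\rho(\partial\beta)$ turns $b$ into a weak bounding cochain. Its potential value is the image of $W$.
\item Let $\theta_1,\dots,\theta_n$ be closed one-forms such that the substitution sends each $\nabla_{\theta_i}W$ to zero. Suppose that their iterated $m_2^{(0)}$-product is $\pm\theta_1\wedge\dots\wedge\theta_n$, and that this form has non-zero integral. Then $HF(L,\rho,b)\ne0$.
\end{enumerate}
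\end{lemma}

\begin{proof}
A term $\eta\,e^\beta$ of total degree $q$ and order $j$ has $\mu(\beta)=q-|\eta|$. By \eqref{eq:mu} and \eqref{eq:area},
\begin{equation}\label{eq:val}
\omega(\beta)=(1-2\varepsilon)j+\varepsilon(q-|\eta|).
\end{equation}
The substitution therefore converges on homogeneous elements and respects all the identities above. A term of $b$ has $q=1$ and $j\ge1$, so its valuation is at least $(1-(n+1)\varepsilon)j>0$. This proves (i).

For (ii), let $\Theta$ be the iterated $m_2^b$-product of the elements $\theta_i+\nabla_{\theta_i}b$. After the substitution these elements are $m_1^b$-closed by \eqref{eq:divisor}, and hence so is $\Theta$. Only terms with $|\eta|=q=n$ contribute to $\int_L\Theta$. By \eqref{eq:val}, those of positive order have positive valuation. The part of order zero contributes $\pm\int_L\theta_1\wedge\dots\wedge\theta_n$. Thus $\int_L\Theta\ne0$.

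On the other hand, $\int_L m_1^b(y)=0$ for every $y$. The term $dy$ integrates to zero, the terms $m_{2,0}(b,y)$ and $m_{2,0}(y,b)$ cancel, and all other terms integrate to zero by \ref{F3}. So $\Theta$ is not exact.
\end{proof}

\section{The local model}\label{sec:model}

\subsection{Statement}

Let $m\ge3$ be the largest odd integer not exceeding $n$. Let $S$ be a point if $n=m$, and a circle if $n=m+1$. On $\C^n$ we use coordinates $x+ip$, the form $\sum dx_j\wedge dp_j$ and the standard complex structure. The area of a loop is $-\oint p\,dx$.

\begin{proposition}\label{prop:model}
There is an embedded Lagrangian submanifold $K\subset\C^n$, equal to $\R^n$ outside a compact subset of the open unit ball, with the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $K$ is obtained from $\R^n$ by replacing an open tube $D^m\times S$ with
\[
U=U'\times S,\qquad U'=D^m\,\#\,2(S^1\times S^{m-1}).
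\]
The set $U$ lies in the unit ball, and $H_1(K)$ is free on two loops $\ell,\ell'$.
\item\label{K2} There is $\varepsilon_0>0$ such that the area of every loop in $K$ is $\varepsilon_0$ times its Maslov index. The Maslov index of $\ell$ is $m-1$.
\item\label{K3} There is an open set $V$ with compact closure in $U$ such that the image of $H_1(V)$ in $H_1(K)$ is $\Z\ell$. By a diffeomorphism which is the identity outside $U$, the set $K\setminus\overline V$ is identified with the complement in $\R^n$ of closed tubular neighborhoods of two parallel copies of $S$.
\item\label{K4} There is a closed one-form $a'$ with compact support in $U\setminus\overline V$ such that $a'(\ell)=0$ and $a'(\ell')=1$.
\item\label{K5} Every non-constant holomorphic disk with boundary on $K$ and Maslov index at most $3n$ has its boundary in $V$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We begin in $\C^m$.

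\subsection{A self-tangency}

Choose a function $G:\R^m\to\R$ which equals $x_1$ outside a compact set and has the origin as its only critical point. Near the origin we require it to be $x_1^3$ plus a positive definite quadratic form in $x'=(x_2,\dots,x_m)$. This is the usual model for the birth of two critical points of indices $0$ and $1$. Choose $M>\max|\partial_1G|$, and let $\Sigma$ be the segment $\{x=0,\ p=te_1,\ |t|\le M\}$.

Germs of symplectic embeddings at two distinct points, with distinct values, extend to a compactly supported Hamiltonian diffeomorphism. So we can find such a diffeomorphism $\psi$ for which $K_0=\psi(\R^m)$ coincides with $\{p=0\}$ near $P_0=(0,0)$, and with $\{p=e_1\}$ near $P_1=(0,e_1)$. We require both pieces to be oriented as graphs over the $x$-plane.

We make two adjustments. Let $f$ be a primitive of $p\,dx|_{K_0}$. Consider the flow of a compactly supported Hamiltonian which is zero near $P_0$ and constant near $P_1$. It fixes both germs and changes $f(P_1)-f(P_0)$ by any amount we wish. So we may assume $f(P_0)=f(P_1)$. Next, since $m+1<2m$, a small Hamiltonian perturbation supported away from $P_0$ and $P_1$ arranges that $K_0\cap\Sigma=\{P_0,P_1\}$.

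In a thin neighborhood $O$ of $\Sigma$, the submanifold $K_0$ now consists of two sheets, the graphs of $0$ and of $dx_1$. Put
\[
g(x)=\lambda^2G(x_1/\lambda^2,\,x'/\lambda).
\]
As $\lambda\to0$, the support of $g-x_1$ shrinks to the origin, $|\partial_1g|<M$, and the other partial derivatives of $g$ tend to zero. For a fixed small $\lambda$ we may therefore replace the second sheet by the graph of $dg$ without leaving $O$. The result is an exact Lagrangian immersion of $\R^m$. Its only self-intersection is a tangency at the origin, and its primitive takes the same value at the two preimages of that point.

\subsection{Two surgeries}

Fix a small $\varrho>0$. Fix a cut-off function $\zeta$ which is supported in $\{|x|<\varrho/2\}$ and equal to $1$ near the origin. For small $t>0$ and small $c\in\R$, replace $g$ by
\[
g_{t,c}=g+\zeta\cdot(c-tx_1).
\]
This function has exactly two critical points, $q_0$ of index $0$ and $q_1$ of index $1$, and $g_{t,c}(q_1)>g_{t,c}(q_0)$. They give two transverse double points. Near them the immersion does not depend on $c$.

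Each double point can be resolved by an arbitrarily small Lagrangian handle in two ways \cite{Pol}. For the pair $(\R^m,i\R^m)$, the handles are the sets $\sigma\cdot S^{m-1}$, where $\sigma\subset\C$ is a curve that rounds off the corner between $\R_{+}$ and $i\R_+$, or between $\R_+$ and $-i\R_+$. We call them the handles of the first and second kind. Along a handle the Lagrangian phase is $\arg\dot\sigma+(m-1)\arg\sigma$. It therefore changes by $m\pi/2-\pi$ along the first handle, and by $m\pi/2-(m-1)\pi$ along the second.

Give each sheet its phase as a graph, namely the sum of the arctangents of the eigenvalues of the Hessian. Consider a critical point of index $i$, and continue the phase of the first sheet through a handle. By the computation above, the result exceeds the phase of the second sheet by $(i-1)\pi$ for the first kind of handle, and by $(i-m+1)\pi$ for the second kind.

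We use the first kind at $q_1$ and the second kind at $q_0$. The two discrepancies are $0$ and $(1-m)\pi$. Both are even multiples of $\pi$, so both handles respect the orientation. The resulting embedded Lagrangian submanifold $K'\subset\C^m$ is diffeomorphic to $\R^m\,\#\,2(S^1\times S^{m-1})$.

Let $\ell$ be the small loop that passes from the first sheet to the second at $q_1$ and returns at $q_0$. The phase changes by $(m-1)\pi$ along $\ell$, so $\mu(\ell)=m-1$. The area of $\ell$ is $g_{t,c}(q_1)-g_{t,c}(q_0)$, up to an error that tends to zero with the size of the handles. We take the handles so small that this area is positive. It does not depend on $c$, and it tends to zero with $t$ and the size of the handles.

Let $\ell'$ pass once through the handle at $q_1$ and close up through the immersed copy of $\R^m$. Its Maslov index does not depend on the small parameters. Because $f(P_0)=f(P_1)$, its area is $\pm c$ plus a term which is independent of $c$ and tends to zero with $t$ and the size of the handles. We may therefore choose a small $c$ such that
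\[
\operatorname{area}(\ell')=\frac{\operatorname{area}(\ell)}{m-1}\,\mu(\ell').
\]

Let $V'\subset K'$ be the union of the two handles and the parts of the two sheets over $\{|x|<\varrho\}$. On the annulus $\{\varrho<|x|<2\varrho\}$ in the second sheet, take a function that is $0$ near one end and $1$ near the other. Its differential, extended by zero, is a closed one-form on $K'$. With the appropriate sign it has periods $0$ on $\ell$ and $1$ on $\ell'$.

\subsection{Completing the construction}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Choose a disk $D^m$ such that, for all small values of the parameters, $K'$ differs from $\R^m$ only in a fixed compact subset of $T^*D^m$. Embed the closure of $D^m\times S$ in $\R^n$. Using the cotangent lift of this embedding, replace the zero section over $D^m\times S$ by $(K'\cap T^*D^m)\times S$. Then apply a fixed homothety that brings this region into the unit ball. Call the result $K$, and put $V=V'\times S$. These operations preserve Maslov indices and multiply all areas by the same constant. This gives \ref{K1}--\ref{K4}, and $\varepsilon_0$ tends to zero with $t$ and the size of the handles.

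Around each point of $K\setminus V$ there is a ball of uniform radius in which $K$ is a standard Lagrangian disk, independent of the small parameters. By the monotonicity lemma \cite{Sik}, there is $c_0>0$, independent of these parameters, such that a non-constant holomorphic disk with a boundary point in $K\setminus V$ has area at least $c_0$. Choose the parameters so that $3n\varepsilon_0<c_0$. Then \ref{K5} follows from \ref{K2}.
\end{proof}

\section{Holomorphic disks on the modified Lagrangian submanifold}\label{sec:disks}

\subsection{Geometric setup}

Rescale $\omega$ so that $\omega=\mu/2$ on $H_2(X,L_0)$. Then every non-constant holomorphic sphere, and every non-constant holomorphic disk with boundary on $L_0$, has area at least $1$.

Choose a Darboux ball in which $L_0$ is $\R^n$. Let $J$ be standard on this ball and generic outside it. Disks of Maslov index two are simple \cite{Laz}, as are spheres of Chern number one. None of them is contained in the ball, so we may assume that they are all regular. Choose a generic point $p\in L_0$ outside the ball. No sphere of Chern number one passes through $p$. There are finitely many disks $w_1,\dots,w_l$ of Maslov index two with boundary marked point at $p$, and the evaluation map is a submersion at each of them. Their signed counts are the numbers $n_\beta$.

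Since $n\ge3$, there is a point $o\in L_0$ in the interior of the ball that lies on none of the $w_i$. Let $B_r$ be the closed ball of radius $r$ about $o$. Fix $R$ such that $B_R$ lies in the Darboux ball and misses all the $w_i$. For $r<R/2$, define $L_r$ by replacing $L_0\cap B_r$ with $rK\cap B_r$. The orientation and spin structure of $L_0\setminus B_r$ extend to $L_r$. We write $L=L_r$, and regard $U$, $V$ and $a'$ as living on $L$.

Let $\gamma,\gamma'\in H_2(X,L)$ be the classes of disks in $B_r$ bounding $\ell$ and $\ell'$. Since $n\ge3$, we have $H_2(X,L_0)=H_2(X,L_0\setminus B_r)$, and
\[
H_2(X,L)=H_2(X,L_0)\oplus\Z\gamma\oplus\Z\gamma' .
\]
Define $N(\beta)$ to be the area of the first component of $\beta$. Let $a$ be a real closed one-form with compact support in $U$ whose periods on $\ell$ and $\ell'$ are their Maslov indices. By \ref{K2}, equations \eqref{eq:mu} and \eqref{eq:area} hold with
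\[
\varepsilon=\varepsilon_0r^2 .
\]
We take $r$ so small that $3n\varepsilon<1$.

\subsection{Disks of order zero}

\begin{lemma}\label{lem:zero}
Every $J$-holomorphic sphere, and every $J$-holomorphic disk with boundary on $L$, has $N\ge0$. A non-constant one with $N=0$ is a disk contained in $B_r$, and it has positive Maslov index.
\end{lemma}

\begin{proof}
On $B_R$ the form $\omega$ is a constant multiple of $dd^c|z|^2$. Replace $|z|^2$ by $h(|z|^2)$, where $h$ is convex and non-decreasing, is constant on $[0,R^2/4]$, and equals the identity near $R^2$. We obtain a closed form $\omega'$ on $X$ that is non-negative on complex lines. It vanishes on $B_{R/2}$ and on $L$, and it agrees with $\omega$ outside $B_R$. Its period on $\beta$ is $N(\beta)$.

Hence $N\ge0$ for a holomorphic curve, and a non-constant curve with $N=0$ lies in $B_R$. Such a curve is a disk in $\C^n$ with boundary on $rK$. Its Maslov index is positive by \ref{K2}. It lies in $B_r$ by the maximum principle, combined with Schwarz reflection across $\R^n$.
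\end{proof}

\begin{corollary}\label{cor:zero}
The standing assumptions of subsection \ref{sec:formal} hold. If $k\le3$, $N(\beta)=0$, $\beta\neq0$ and $m_{k,\beta}\ne0$, then $\beta=j\gamma$ with $j\ge1$, and \ref{F5} applies to $\beta$ with the set $V$. Moreover $m_0^{(0)}=0$.
\end{corollary}

\begin{proof}
Operators of negative order vanish by Lemma \ref{lem:zero} and \ref{F2}. For degree reasons, $m_{k,\beta}\ne0$ implies $\mu(\beta)\le(n-1)k+2$. For fixed $k$ and fixed order this bounds $\omega(\beta)=(1-2\varepsilon)N(\beta)+\varepsilon\mu(\beta)$. So finiteness follows from \ref{F2}.

If $k\le3$, then $\mu(\beta)\le3n$. The second assertion now follows from Lemma \ref{lem:zero}, \ref{K5} and \ref{K3}.

Finally, $m_{0,j\gamma}$ has degree $2-j(m-1)$, so it can be non-zero only if $m=3$ and $j=1$. In that case it is a function, which is closed by \ref{F1} and supported in $V$. It is therefore zero.
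\end{proof}

\subsection{Disks of order one}

\begin{lemma}\label{lem:one}
For all sufficiently small $r$, the only stable disks on $L_r$ with $N=1$, $\mu=2$ and boundary marked point at $p$ are $w_1,\dots,w_l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:zero}, such a stable disk has exactly one component $w$ of order one, and all its other non-constant components lie in $B_r$. So $w$ passes through $p$. By the choice of $p$, it is a disk with $p$ on its boundary. If $w$ misses $B_r$, then it is one of the $w_i$ and there are no other components.

Suppose that $w$ meets $B_r$ for a sequence $r\to0$. In $B_R\setminus B_r$, both $J$ and $L_r$ are invariant under dilations. Letting $r\to0$ is therefore the same as stretching the neck of a fixed pair $(X,L_{r_1})$ along a round sphere, which meets $L_{r_1}$ in the standard Legendrian sphere. The other components have positive Maslov index, so $a(\partial w)\le0$. Hence the area of $w$ in the fixed pair is at most $1$.

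By the compactness theorem for neck stretching \cite[Theorem 10.3 and \S11.3]{BEHWZ}, a subsequence converges to a connected holomorphic building. Its outer level consists of punctured disks and spheres in $X\setminus\{o\}$, with boundary on $L_0$, whose punctures converge to $o$. After removal of singularities, these become disks and spheres in $(X,L_0)$ of total $\omega'$-area $1$. So exactly one of them is non-constant, and it has area $1$. It passes through $p$. It also passes through $o$, because every disk in the sequence meets $B_r$. It is then either a sphere of Chern number one through $p$, or one of the $w_i$ passing through $o$. Both were excluded.
\end{proof}

We take $r_0$ so small that the lemma holds for all $r<r_0$. By \ref{F6}, when $N(\beta)=1$ and $\mu(\beta)=2$ we have
\begin{equation}\label{eq:count}
m_{0,\beta}(p)=
\begin{cases}
n_\beta,&\beta\in H_2(X,L_0),\\
0,&\text{otherwise.}
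\end{cases}
\end{equation}

\section{The local Floer differential}\label{sec:local}

\subsection{Statement}

Choose closed forms representing a basis of $H^*(L_0)$. Take the function $1$ in degree zero, and take forms vanishing near $L_0\cap B_R$ in positive degree. Let $\cH$ be their span, regarded as a space of forms on $L$.

Put $z=e^\gamma$. By Corollary \ref{cor:zero},
\[
\delta=d+\sum_{j\ge1}z^jm_{1,j\gamma}.
\]
By \ref{F5}, $\delta x$ and $dx$ agree outside $V$, and they agree everywhere if $x$ vanishes on $V$. In particular $\delta\cH=0$.

\begin{proposition}\label{prop:local}
The inclusion $\cH[z^{\pm1}]\to(\Omega[z^{\pm1}],\delta)$ is a quasi-isomorphism.
\end{proposition}

We will prove this without determining the disks of class $\gamma$. The relevant information about them will be forced by the disks of order one.

\subsection{The leading term}

Let $I^1=H^1_c(U')$ and $I^{m-1}=H^{m-1}_c(U')$. These are two-dimensional spaces, dual to each other under the wedge product. By \ref{K1},
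\[
H^*(L)=H^*(L_0)\oplus I,\qquad I=(I^1\oplus I^{m-1})\otimes H^*(S).
\]
The operator $m_{1,\gamma}$ anticommutes with $d$. It induces a map $D$ of degree $2-m$ on $H^*(L)$, which vanishes on $H^*(L_0)$. The values of $m_{1,\gamma}$ are supported in $V\subset U$, so $D(I^{m-1})\subset I^1$.

\begin{lemma}\label{lem:leibniz}
We have $D(I^1)=0$, and $D$ acts on $I$ through the first tensor factor. The map $D:I^{m-1}\to I^1$ is either zero or an isomorphism.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be forms that are closed on $V$. Relation \ref{F1} in the class $\gamma$, together with \ref{F5}, gives
\begin{equation}\label{eq:leib}
m_{1,\gamma}(x\wedge y)=m_{1,\gamma}(x)\wedge y+(-1)^{|x|}x\wedge m_{1,\gamma}(y)\pm d\,m_{2,\gamma}(x,y).
\end{equation}
If $y$ is a one-form that is closed on $V$, then $m_{1,\gamma}(y)$ is closed, has degree $3-m\le0$, and is supported in $V$. So it vanishes. This proves $D(I^1)=0$.

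When $S$ is a circle, let $\tau$ be a one-form on $L$ that restricts to the angular form on $U=U'\times S$. When $S$ is a point, let $\tau=1$. Taking $y=\tau$ in \eqref{eq:leib} shows that $D$ acts through the first factor.

Finally, let $x,y\in I^{m-1}$ be represented by forms pulled back from $U'$. Then $x\wedge y=0$, because $2m-2>m$. Wedge \eqref{eq:leib} with $\tau$ and integrate. Since $m-1$ is even, we find that the bilinear form $(x,y)\mapsto\int_L Dx\wedge y\wedge\tau$ is skew-symmetric. A skew-symmetric form on a two-dimensional space is zero or non-degenerate.
\end{proof}

Filter the quotient complex $Q=((\Omega/\cH)[z^{\pm1}],\delta)$ by powers of $z$. The filtration is finite in each degree. The first page of the spectral sequence is $I[z^{\pm1}]$, with differential $zD$. The $j$-th differential lowers the degree of forms by $j(m-1)-1$. By Lemma \ref{lem:leibniz}, $Q$ is acyclic as soon as $D\ne0$. So Proposition \ref{prop:local} follows from the next lemma.

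\subsection{Non-vanishing of the leading term}

\begin{lemma}\label{lem:nonzero}
$D\neq0$.
\end{lemma}

\begin{proof}
Suppose first that there are $\beta_1\in H_2(X,L_0)$ and $\theta\in\cH^1$ with $n_{\beta_1}\ne0$ and $\theta(\partial\beta_1)=1$. Put
\[
\Phi=\sum_{j\in\Z}z^jm_{0,\beta_1+j\gamma},\qquad
\eta=\sum_{j\in\Z}z^jm_{2,\beta_1+j\gamma}(\theta,a').
\]
Both sums are finite.

Consider relation \ref{F1} with inputs $(\theta,a')$ in the classes $\beta_1+j\gamma$. The forms $\theta$ and $a'$ are closed, have disjoint supports, and vanish on $V$. Also $m_0^{(0)}=0$ and $m_{3,0}=0$. By Corollary \ref{cor:zero}, the only terms that remain are those making up $\delta\eta$, together with
\[
m_{2,0}(m_{1,\beta_1+j\gamma}(\theta),a')\qquad\text{and}\qquad m_{2,0}(\theta,m_{1,\beta_1+j\gamma}(a')).
\]
The periods of $\theta$ and $a'$ on $\partial(\beta_1+j\gamma)$ are $1$ and $0$. So \ref{F4} gives
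\begin{equation}\label{eq:exact}
\delta\eta=\pm\,\Phi\wedge a'.
\end{equation}

Relation \ref{F1} with no inputs gives $\delta\Phi=0$. Hence each coefficient of $\Phi$ is closed on the connected set $L\setminus\overline V$. The coefficient of $z^j$ has degree $-j(m-1)$. For $j=0$ it is a function, which by \eqref{eq:count} equals $n_{\beta_1}$ on $L\setminus\overline V$. For $j\le-2$ its product with $a'$ vanishes, because $2m-1>n$. Therefore
\[
\Phi\wedge a'=n_{\beta_1}a'+z^{-1}\varphi,
\]
where $\varphi$ is a closed $m$-form with compact support in $L\setminus\overline V$.

The two copies of $S$ in \ref{K3} have codimension $m\ge3$, and $n-m\le1$. Poincar\'e duality therefore gives
\[
H^m_c(L\setminus\overline V)\cong H_{n-m}(L\setminus\overline V)\cong H_{n-m}(L_0)\cong H^m(L_0).
\]
So $\varphi=s+d\xi$, where $s\in\cH$ and $\xi$ is supported in $L\setminus\overline V$. For such a form, $d\xi=\delta\xi$. Equation \eqref{eq:exact} now shows that $a'$ is exact in $Q$.

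By \ref{K4}, the class of $a'$ in $I^1$ is non-zero. It must therefore be hit by a differential of the spectral sequence. The source of the $j$-th such differential consists of forms of degree $j(m-1)$. Since $I$ vanishes in degrees greater than $m$, only $j=1$ is possible. Hence $D\ne0$.

It remains to remove the assumption made at the start. The restriction of $D$ to $I^{m-1}$ is defined by the disks of class $\gamma$ alone. These are disks in $\C^n$ with boundary on $rK$, and they do not bubble. A change of perturbation changes $m_{1,\gamma}$ by a chain homotopy. So this restriction depends only on $K$, and we may compute it in any ambient pair. For the Clifford torus in $\C P^n$, the required $\beta_1$ and $\theta$ exist \cite{CO}.
\end{proof}

\subsection{The flux direction is exact}

\begin{lemma}\label{lem:x0}
Hypothesis (iii) of Proposition \ref{prop:alg} holds.
\end{lemma}

\begin{proof}
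By \ref{F4}, $\delta a=\nabla_am_0^{(0)}=0$. By Proposition \ref{prop:local}, we can write $a=\delta x_0+s$, where $x_0$ has degree zero and $s\in\cH[z^{\pm1}]$.

Let $s'\in\cH$. By cyclic symmetry, $\int_L\delta x_0\wedge s'=\pm\int_L x_0\wedge\delta s'=0$. Also $\int_La\wedge s'=0$, since the forms in $\cH^{n-1}$ vanish on the support of $a$. So $\int_Ls\wedge s'=0$. Poincar\'e duality on $L_0$ gives $s=0$.

For $j\ge1$, the operator $m_{2,j\gamma}$ vanishes whenever one input lies in $\cH$, by \ref{F3} and \ref{F5}. Since $x_0$ is even, the commutation relation reduces to graded commutativity of the wedge product.
\end{proof}

\section{Constructing the bounding cochain}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (i) is immediate from the construction.

For (ii), the isotopy $L_r$ is supported in $B_R$, and it multiplies the areas of $\gamma$ and $\gamma'$ by $r^2$. Its flux is therefore $\pm\varepsilon_0(r'^2-r^2)[a]$, and $[a]\ne0$ because $a(\ell)=m-1$. A class of Maslov index zero has area $(1-2\varepsilon_0r^2)N(\beta)$. The orders of these classes form a non-zero subgroup of $\Z$ that does not depend on $r$. Hence $L_r$ is not monotone. Moreover the group of areas of its classes of Maslov index zero determines $r$, and this group is a symplectic invariant.

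For (iii), Corollary \ref{cor:zero}, Proposition \ref{prop:local} and Lemma \ref{lem:x0} verify the hypotheses of Proposition \ref{prop:alg}. Here we use that $\cR_0$ is free over $\C[z^{\pm1}]$. We obtain $b$ with $m_0^b=W\cdot1$ and $W\in\cR_1$. If $b_1$ is the part of $b$ of order one, then
\[
W\cdot1=m_0^{(1)}+\delta b_1 .
\]
Evaluate the zero-form components at $p$. Near $p$ we have $\delta b_1=db_1$, which has no such component. By \eqref{eq:count},
\[
W=\sum_{\beta\in H_2(X,L_0)}n_\beta\,e^\beta .
\]
Lemma \ref{lem:spec}(i) turns $b$ into a weak bounding cochain for every $\rho$. Its potential value is $T\cdot W_{L_0}(\rho|_{H_1(L_0)})$, which is the potential value of $L_0$ with this local system.

For (iv)(a), choose $\theta_1,\dots,\theta_n\in\cH^1$ whose product has non-zero integral. They vanish on $V$, so their iterated $m_2^{(0)}$-product is their wedge product up to sign. The restriction of $\rho$ is a critical point of $W_{L_0}$, so each $\nabla_{\theta_i}W$ specializes to zero. Lemma \ref{lem:spec}(ii) applies.

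For (iv)(b), Floer cohomology is the cohomology of an odd differential on $H^*(L;\Lambda)$. Its Euler characteristic is therefore $\chi(L)$. Since $I$ has Euler characteristic zero, $\chi(L)=\chi(L_0)\ne0$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Apply Theorem \ref{thm:main} to the torus, fix $r_1\in(0,r_0)$, and put $L=L_{r_1}$. For $r$ near $r_1$, the submanifold $L_r$ is the graph of a closed one-form on $L$ of class $\pm\varepsilon_0(r^2-r_1^2)[a]$. These classes fill a neighborhood of zero in the line $\R[a]$. Each $L_r$ is Floer essential by (iv)(a).

The monotone fiber of a monotone toric manifold has potential $\sum_iy^{v_i}$, where the $v_i$ generate the rays of the fan \cite{CO}. This function is positive and proper on $(\R_{>0})^n$, so it has a critical point. Finally, $QH(\C P^n;\Lambda)\cong\Lambda[h]/(h^{n+1}-T^{n+1})$ is semisimple. \qed

\section{Low dimensions and open families}\label{sec:last}

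\subsection{Proof of Theorem \ref{thm:low}}

If $L$ is a circle or a torus, the conjecture is the case established in \cite{AFOOO}. If $L$ is a sphere, then $H^1(L;\R)=0$. It remains to show that a four-manifold with semisimple quantum cohomology contains no oriented Lagrangian surface of genus $g\ge2$.

A semisimple commutative algebra has no non-zero nilpotent elements, so the quantum square of the point class is non-zero. Its classical square vanishes. Hence some genus zero Gromov--Witten invariant with a point constraint is non-zero in a non-zero homology class. A closed symplectic four-manifold with this property is rational or a blown-up ruled surface \cite{McD}, \cite[Theorem G]{Wen}. In particular $b^+(X)=1$.

An oriented Lagrangian surface of genus $g\ge2$ satisfies $[L]^2=2g-2>0$ and $[\omega]\cdot[L]=0$. Since $[\omega]^2>0$, this would give $b^+(X)\ge2$. \qed

\subsection{Proof of Theorem \ref{thm:open}}

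Give $X=(S^2)^4$ the form $\omega_1-\omega_2+\omega_3-\omega_4$, where each $\omega_i$ is the round form of area $2$. This is symplectomorphic to the monotone product. Let $\phi$ be the rotation by $\pi$ about the vertical axis. The Lagrangian submanifolds
\[
L'=\{x_1=x_2,\ x_3=x_4\},\qquad L''=\{x_2=x_3,\ x_4=\phi(x_1)\}
\]
are copies of $S^2\times S^2$. They meet transversally at two points, given by the two poles.

Let $\iota$ act on all four factors by the rotation by $\pi$ about a horizontal axis. This rotation commutes with $\phi$. So $\iota$ is a symplectic involution that preserves $L'$ and $L''$, together with their orientations, and exchanges the two intersection points. Perform surgery at one point with a small handle, and at the other with the image of that handle under $\iota$. Orient $L''$ so that the first handle respects orientations. By symmetry, the second does too. We obtain an $\iota$-invariant spin Lagrangian submanifold
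\[
L\cong(S^2\times S^2)\,\#\,(S^2\times S^2)\,\#\,(S^1\times S^3),\qquad b_1(L)=1,\quad\chi(L)=4 .
\]

The homomorphism $\omega-\mu/2$ on $H_2(X,L)$ vanishes on $H_2(X)$, so it factors through $H_1(L)=\Z$. It is invariant under $\iota$, which acts on $H_1(L)$ by $-1$. Hence it is zero, and $L$ is monotone.

We finish with Fukaya's taming argument \cite{Fuk}. For small $u$, there is a diffeomorphism of $X$, $C^1$-close to the identity, that carries $L(u)$ to $L$. The pull-back of $\omega$ under it tames a fixed compatible $J$. So the diffeomorphism carries every non-constant stable $J$-holomorphic disk on $L(u)$ to a class of positive area on $L$. Every such disk therefore has Maslov index at least two.

It follows from \ref{F1} and degree considerations that the curvature of $L(u)$ is a constant function. So $b=0$ is a weak bounding cochain. The resulting Floer cohomology has Euler characteristic $4$, and is therefore non-zero. \qed

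\end{document}
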